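\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{center}
{\Large\bf Coalescence of orbits for Collatz-type maps\\[1.5mm]
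with arbitrary residues}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\begin{center}\textbf{Abstract}\end{center}
\begin{quotation}
\noindent
Consider a generalized Collatz map with coprime base $\ell$ and
multiplier $m$ and an arbitrary residue system $r$. We prove that two
$\ell$-adic orbits at distance $c\ne0$ almost surely merge with equal
branch counts if and only if $m^{\ell-1}<\ell^\ell$ and $c$ is divisible
by the obstruction index $d_r$. This settles a conjecture of
Petojevi\'c and Tamura, without their positivity assumption. For all
these maps and shifts, the probability $f_n(c)$ of not having merged by
time $n$ is $O\bigl(\sqrt{\log(2+|c|)/n}\bigr)$, and $\sqrt n\,f_n(c)$
has a positive limit, which we identify. A matching lower bound holds
outside a power-saving exceptional set of shifts. The classification
rests on a unitary representation of the affine group, on self-affine
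tilings of $\R\times\Q_m$, and on the rigidity of Mahler systems.
\end{quotation}

\tableofcontents

\section{\textbf{Introduction}}

We determine when two orbits of a generalized Collatz map merge, and how
quickly. Fix coprime integers $\ell,m\ge2$. A \emph{residue system} is a
list of integers $r_0=0,r_1,\dots,r_{\ell-1}$ with
$r_j\equiv-mj\pmod\ell$. It defines a map of $\Z_\ell$,
\[
 T(x)=\begin{cases}
 x/\ell,&x\equiv0\pmod\ell,\\
 (mx+r_j)/\ell,&x\equiv j\not\equiv0\pmod\ell.
 \end{cases}
\]
The $3x+1$ map has $(\ell,m,r_1)=(2,3,1)$. Write $q_n(x)$ for the number
of $i<n$ with $\ell\nmid T^i(x)$. For $c\in\Z$ and Haar-random
$\beta\in\Z_\ell$, the \emph{balanced coalescence time} is
\[
 \tau_c=\inf\{n\ge0:T^n(\beta)=T^n(\beta+c),\ q_n(\beta)=q_n(\beta+c)\}.
\]
Put $f_n(c)=\Pb(\tau_c>n)$ and $L_c=1+\log(2+|c|)$, and let $\cG_r$ be
the set of $c$ for which $\tau_c<\infty$ almost surely. The
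\emph{obstruction index} $d_r$ is the part prime to $\ell m$ of
$\gcd(r_2-r_1,\dots,r_{\ell-1}-r_1,(\ell-1)r_1)$.

The statistical theory of a single orbit goes back to Terras
\cite{Terras}. Tao \cite{Tao} showed that almost all $3x+1$ orbits
attain almost bounded values. Gon\c calves, Greenfeld and Madrid
\cite{GGM} extended this to generalized maps under the negative-drift
condition
\begin{equation}\label{eq:H}
 m^{\ell-1}<\ell^\ell.
\end{equation}
For pairs of $3x+1$ orbits, Duran \cite{Duran} proved almost-sure
coalescence. Leen \cite{Leen} obtained the bound
$f_n(c)\ll\sqrt{L_c/n}$ and the limit of $\sqrt n\,f_n(c)$, and his
results cover the maps $3x+r$. We quote these two works from the account
in \cite{PT}.

The closest earlier work is that of Petojevi\'c and Tamura \cite{PT}.
Their main estimate \cite[Theorems~13.19 and~13.49]{PT} is
\[
 \frac2\ell\sqrt{\frac2{\pi(n+1)}}\le f_n(c)\le C\sqrt{\frac{L_c}{n+1}}
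 \qquad(c\ne0)
\]
under \eqref{eq:H}, for the \emph{canonical} residues $0\le r_j<\ell$.
For \emph{admissible} systems, those with $mj+r_j>1$ for $j\ne0$, they
extend the upper bound to $c\in d_r\Z$ conditionally on a reachability
hypothesis $(\mathrm A_r)$. They verify it for rescalings of the
canonical system and for a finite list of examples, and conjecture that
it always holds \cite[Conjecture~13.44 and Problem~14.3]{PT}. They also
ask whether $\sqrt n\,f_n(c)$ converges when $\ell\ge3$
\cite[Problem~14.2]{PT}.

\subsection*{Main coalescence results}

The following statements hold for every residue system, admissible or
not.

\medskip\noindent
\textbf{Classification of the coalescing shifts.}
Theorem~\ref{thm:class} shows that, for $c\ne0$,
\[
 \Pb(\tau_c<\infty)=1
 \quad\Longleftrightarrow\quad
 m^{\ell-1}<\ell^\ell\ \text{ and }\ d_r\mid c.
\]
In particular, the conjecture above is true.

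\medskip\noindent
\textbf{The uniform bound and the leading constant.}
In this whole range, Theorem~\ref{thm:rate} gives
\[
 f_n(c)\le C\min\Bigl\{1,\sqrt{L_c/n}\Bigr\},\qquad
 \lim_{n\to\infty}\sqrt n\,f_n(c)=\frac{\ell\,M(c)}{\sqrt{\pi(\ell-1)}}.
\]
Here $M(c)\in(0,\infty)$ is the expected number of times that
$q_n(\beta+c)-q_n(\beta)$ leaves zero. For $\ell\ge3$ the limit is new
even for canonical residues.

\medskip\noindent
\textbf{Optimal dependence on the shift.}
The same theorem reverses the uniform bound, up to a constant and for
all $n$ simultaneously, for all but $O(N^{1-\delta})$ shifts $|c|\le N$.
Hence the factor $\sqrt{L_c}$ cannot be improved. We do not prove the
reverse bound for every individual shift; see Problem~\ref{prob}.

\subsection*{Arithmetic consequences and method}

The event $\{\tau_c\le n\}$ is a union of residue classes. Therefore,
under \eqref{eq:H} and for $d_r\mid c$, the orbits of $N$ and $N+c$ merge
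for a set of integers $N$ of natural density one. The hypothesis
$(\mathrm A_r)$ can also be deleted from the conditional results of
\cite[Section~13]{PT}. These include the density-transfer bounds for
admissible systems with $d_r=1$.

The descent in \cite{PT} leaves finitely many shifts, for which merging
words must be found system by system. We argue indirectly instead. The
merging probability is a positive-definite function on the affine group
$G=\Z[1/m]\rtimes\Z$. If $\cG_r=\{0\}$, the associated representation
contains a vector with H\"older continuous spectral measure. Its matrix
coefficients give an absolutely convergent linear relation among the
$G$-translates of the stationary measure $\nu$ of the branches of $T$ on
$\R\times\Q_m$. If $\nu$ is singular, these translates are mutually
singular, and no such relation exists. If $\nu$ is absolutely
continuous, each coalescence class is a tiling, and comparing the tiles
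at four corners of a rectangle gives a \emph{finite} relation in the
representation. A theorem of Sch\"afke and Singer \cite{SS} then forces
pure point spectrum, which is again a contradiction.

The relation chain is taken from \cite{PT}. The link between digit
coincidences and tilings is classical when all branches have the same
slope \cite{GH,LW}; see \cite{ST} for real and $p$-adic factors together.
The sections in Section~\ref{sec:rep} are those of self-similar group
theory \cite{Nek}. Conditioning on cosets of $\ell$-power torsion is
familiar from Host's work \cite{Host}.

\subsection*{Organization}

Section~\ref{sec:not} fixes notation. Sections~\ref{sec:rep}
and~\ref{sec:rel} construct the representation and the linear relation.
Sections~\ref{sec:sing} and~\ref{sec:ac} treat the two types of $\nu$,
and Section~\ref{sec:class} completes the classification. The rates are
proved in Section~\ref{sec:rate}.

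\section{\textbf{Notation and definitions}}\label{sec:not}

The letters $C,\eta$ denote positive constants that may change from line
to line. They depend on $(\ell,m,r)$ and on other objects that have been
fixed. Put $\varpi=(\ell-1)/\ell$ and $\A=\Z[1/m]$.

\smallskip\noindent\textbf{Words.}
Let $e_0=0$, $e_j=1$ for $j\ne0$, and $g_j(x)=(m^{e_j}x+r_j)/\ell$. For
$w\in(\Z/\ell\Z)^n$ put $\gamma_w=g_{w_n}\circ\dots\circ g_{w_1}$. Its
slope is $a_w=m^{q(w)}/\ell^n$, where $q(w)$ counts the nonzero letters.
Each $g_j$ maps $j+\ell\Z_\ell$ bijectively onto $\Z_\ell$. Hence the
points whose first $n$ iterates have residues $w$ form the single class
$[w]=\gamma_w^{-1}\Z_\ell$ modulo $\ell^n$. We call $w$ the
\emph{$n$-word} of these points. The word of a Haar-random point is
uniform, and $\gamma_w$ determines $w$. As there are $n+1$ possible
slopes, a uniform word of length $n$ satisfies
\begin{equation}\label{eq:atom}
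 \Pb(\gamma_w(x)=y)\le(n+1)\ell^{-n}\qquad(x,y\in\Q).
\end{equation}

\smallskip\noindent\textbf{The relation chain.}
Let $G$ be the group of maps $(k,B):x\mapsto m^kx+B$ with $k\in\Z$ and
$B\in\A$. It preserves Haar measure on $\Z_\ell$. We call $k$ the
\emph{level}, write $G_k$ for the maps of level $k$, and put $U_c=(0,c)$
and $D=(1,0)$. The chain started at $g\in G$ and driven by $\beta$ is
\[
 \Xi_n=(k_n,B_n)=\gamma_{w'}\,g\,\gamma_w^{-1},
\]
where $w,w'$ are the $n$-words of $\beta,g\beta$. This map preserves
$\Z_\ell$, so it lies in $G$. At each step a fresh uniform residue $j$
sends $(k,B)$ to $(k',B')$, where $j'\equiv m^kj+B\pmod\ell$ and
\begin{equation}\label{eq:step}
 k'=k+e_{j'}-e_j,\qquad B'=(m^{e_{j'}}B+r_{j'}-m^{k'}r_j)/\ell.
\end{equation}
Since $\gamma_{w'}g=g'\gamma_w$ implies $g[w]=[w']$ for $g,g'\in G$,
\begin{equation}\label{eq:count}
 \Pb_g(\Xi_n=g')=\ell^{-n}\#\{(w,w'):|w|=|w'|=n,\
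 \gamma_{w'}g=g'\gamma_w\}.
\end{equation}
The state $\id$ is absorbing. Let $\tau$ be its hitting time and put
$h(g)=\Pb_g(\tau<\infty)$. From $U_c$ we have $\tau=\tau_c$.

If $\ell\mid B$, the level does not change. Otherwise exactly one
residue raises it and exactly one lowers it. Thus $k_n$ is a martingale
with increments bounded by one, and its successive changes are the steps
of a simple symmetric random walk.

\begin{lemma}[holding times; cf.\ {\cite[Lemma~13.7]{PT}}]\label{lem:hold}
Fix a prime $p\mid\ell$. From any state of level $k\ne0$, the mean time
until the level changes is at most $\theta_k=C(1+v_p(k))$. From every
state other than $\id$, the level changes with positive probability.
\end{lemma}

\begin{proof}
While $\ell\mid B$, the offset becomes $B/\ell$ for $j=0$ and
$(mB+c_j)/\ell$ for $j\ne0$, where $c_j=r_{m^kj}-m^kr_j$. Let $k\ne0$ and
$t=\min_{j\ne0}v_p(c_j)$. Iterate the congruences
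$r_{m^kj}\equiv m^kr_j\pmod{p^t}$ a total of
$o=\operatorname{ord}_\ell(m)$ times. As $r_1\ne0$, lifting the exponent
gives
\[
 t\le v_p\bigl(r_1(m^{ko}-1)\bigr)\le C+v_p(k).
\]
If $v_p(B)\ge t$, some residue gives $v_p(B')<t$: take a minimizing $j$
if $v_p(B)>t$, and $j=0$ if $v_p(B)=t$. Below $t$ the valuation falls at
every step. So $\ell\nmid B$ is reached in mean time at most $\ell+t$,
and the next step changes the level with probability $2/\ell$. At level
zero, a string of zero residues takes any $B\ne0$ to an offset not
divisible by $\ell$.
\end{proof}

\smallskip\noindent\textbf{Quoted results.}
Besides classical analysis and probability, we use the following two
lemmas.

\begin{lemma}[{\cite[Theorem~13.46 and Corollary~13.41]{PT}}]\label{lem:PT}
For every residue system, $\cG_r=\{0\}$ or $\cG_r=d_r\Z$. If
$(\ell,m)=(2,3)$, then $\cG_r=d_r\Z$.
\end{lemma}

\begin{lemma}[Sch\"afke--Singer {\cite[Theorem~13]{SS}}; see also
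\cite{dSG}]\label{lem:SS}
Let $\widetilde{\mathcal K}=\bigcup_{N\ge1}\C(z^{1/N})$, and let
$\ell,m\ge2$ be multiplicatively independent. Suppose that
$A,H\in\mathrm{GL}_d(\widetilde{\mathcal K})$ satisfy
$A(z)H(z)=H(z^m)A(z^\ell)$. Then $H(z)=W(z)H_*W(z^\ell)^{-1}$ for some
$W\in\mathrm{GL}_d(\widetilde{\mathcal K})$ and
$H_*\in\mathrm{GL}_d(\C)$.
\end{lemma}

This is the reduction of the consistent system $Y(z^m)=AY$,
$Y(z^\ell)=H^{-1}Y$ to constant coefficients.

\section{\textbf{The coalescence representation}}\label{sec:rep}

Given $\beta\in\Z_\ell$ and $g\in G$, put $\pi_n^\beta(g)=g\gamma_w^{-1}$,
where $w$ is the $n$-word of $g^{-1}\beta$. Write $g\sim_ng'$ if
$\pi^\beta_n(g)=\pi^\beta_n(g')$. This says that the chain started at
$g'^{-1}g$ and driven by $g^{-1}\beta$ is absorbed by time $n$. These
equivalence relations increase with $n$. The classes $Z$ of their union
are the \emph{coalescence classes} at $\beta$. For $a=\sum a_gg$ in the
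group ring $\C[G]$ put
\begin{equation}\label{eq:norm}
 \|a\|^2=\E\sum_Z\Bigl|\sum_{g\in Z}a_g\Bigr|^2
 =\sum_{g,g'}a_g\overline{a_{g'}}\,h(g'^{-1}g).
\end{equation}
This seminorm is left invariant. Its Hausdorff completion is a Hilbert
space $\cH$ with a unitary action of $G$. The image $\Omega$ of $\id$ is
cyclic, and $\langle g\Omega,\Omega\rangle=h(g)$.

For $b\in\A$ and $n\ge1$, let $\iota_b(x)=\ell^nx+b$ and define the
\emph{section} $\partial_b^na\in\C[G]$ by
$(\partial^n_ba)_g=\sum_{|w|=n}a_{\iota_bg\gamma_w}$.

\begin{lemma}[sections]\label{lem:sec}
The sections do not increase $\sum_g|a_g|$. They extend to bounded
operators on $\cH$, with
\begin{equation}\label{eq:iso}
 \|u\|^2=\ell^{-n}\sum_{b\bmod\ell^n}\|\partial_b^nu\|^2
\end{equation}
for any choice of representatives. Moreover, for $b,b',c\in\A$,
\begin{equation}\label{eq:comm}
 \partial^n_bU_c=\partial^n_{b-c},\quad
 U_c\partial^n_b=\partial^n_{b-\ell^nc},\quad
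 \partial^n_{mb}D=D\partial^n_b,\quad
 \partial^1_{b'}\partial^n_b=\partial^{n+1}_{b+\ell^nb'}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $b$. Every $\tilde g\in G$ is uniquely of the form $\iota_bg\gamma_w$
with $g\in G$ and $|w|=n$, the word being determined by
$\tilde g[w]=b+\ell^n\Z_\ell$. This gives the first assertion. If
$\beta=\iota_b\beta'$, then
$\pi^\beta_{n+i}(\iota_bg\gamma_w)=\iota_b\pi_i^{\beta'}(g)$. Hence the
class sums of $a$ at $\beta$ are those of $\partial_b^na$ at $\beta'$.
Integrating over $\beta'$ and averaging over $b$ proves \eqref{eq:iso}.
The identities \eqref{eq:comm} follow by substitution in the definition.
\end{proof}

\begin{proposition}[a vector with H\"older spectrum]\label{prop:v}
Suppose that $\ell\ge3$ and $\cG_r=\{0\}$. There are $v\in\cH$ and
$\delta\in(0,1)$ such that the spectral measure of $v$ for $U_1$ has no
atoms, and $\psi(g)=\langle g\Omega,v\rangle$ satisfies $\psi(\id)>0$ and
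\begin{equation}\label{eq:sieve}
 \sum_{i=1}^N|\psi(U_{im^a}\,g)|\le CN^{1-\delta/2}
 \qquad(g\in G,\ a\in\Z,\ N\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\widehat\A$ be the compact dual of $\A$, with
$(\ell\xi)(c)=\xi(\ell c)$. For a bounded Borel function $F$ on
$\widehat\A$, let $F^\natural$ be the operator given by the spectral
theorem for $(U_c)_{c\in\A}$. Let $\sigma$ be the spectral measure of
$\Omega$, so that $h(U_c)=\int\xi(c)\,d\sigma$. By \eqref{eq:step},
$h(U_{\ell c})=\ell^{-1}h(U_c)+\varpi h(U_{mc})$, that is,
\begin{equation}\label{eq:sigma}
 \ell_*\sigma=\ell^{-1}\sigma+\varpi\,m_*\sigma.
\end{equation}
Multiplication by $m$ is bijective on $\widehat\A$, and multiplication by
$\ell$ is $\ell$-to-one. Let $p(\xi)$ be the conditional
$\sigma$-probability of $\xi$ given $\ell\xi$.

We claim that $p$ is not almost everywhere $1$. If it were, then for each
$c\in\A$ we could write $\xi(c)=F_c(\ell\xi)$ almost everywhere. Since
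$\partial^1_bU_{\ell c'}=U_{c'}\partial_b^1$ for all $c'$, this gives
\[
 \partial^1_{b-c}\Omega=\partial_b^1U_c\Omega
 =F_c^\natural\,\partial^1_b\Omega .
\]
For $j\ne0$ and $b_j=-r_j/m$ we have $\iota_{b_j}D^{-1}g_j=\id$, so
$\partial^1_{b_j}\Omega=D^{-1}\Omega$. With $c=b_2-b_1$, the operator
$F_c^\natural$ therefore fixes $\partial^1_{b_2}\Omega$. By commutativity
it fixes every
$\partial^1_b\Omega=F^\natural_{b_2-b}\partial^1_{b_2}\Omega$. Now
\eqref{eq:iso} gives $U_c\Omega=\Omega$. Thus the nonzero integer
$mc=r_1-r_2$ lies in $\cG_r$, a contradiction.

Define a Markov step from $\xi_{i+1}$ to $\xi_i$ as follows. Choose an
independent $\omega_i\in\{0,1\}$ with mean $\varpi$, and sample $\xi_i$
from $\sigma$ conditioned on $\ell\xi_i=m^{\omega_i}\xi_{i+1}$. By
\eqref{eq:sigma} this step preserves $\sigma$, so there is a stationary
version indexed by $i\in\Z$. By the claim and Birkhoff's theorem, there
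are constants $C,\eta$ for which the event
\[
 \mathcal E=\Bigl\{\prod_{0\le i<n}p(\xi_i)\le Ce^{-\eta n}
 \text{ for all }n\Bigr\}
\]
has positive probability. Put
$\sigma'=\Pb(\{\xi_0\in\cdot\}\cap\mathcal E)\le\sigma$.

Condition on $\xi_n,\omega_0,\dots,\omega_{n-1}$. Then $\xi_0$ ranges
over one coset of the kernel of $\ell^n$, it determines the intermediate
points, and it has conditional probability $\prod_{i<n}p(\xi_i)$. The map
$\xi\mapsto\xi(m^a)$ sends this coset bijectively to $\ell^n$ equally
spaced points of the circle. Hence the image of $\sigma'$ gives mass at
most $Ce^{-\eta n}$ to every half-open arc of normalized length
$\ell^{-n}$. Arcs of length $1/N$ thus have mass at most $CN^{-\delta}$,
uniformly in $a$.

Take $v=(d\sigma'/d\sigma)^\natural\Omega$. Its spectral measure is at
most $\sigma'$, and $\psi(\id)=\Pb(\mathcal E)>0$. Divide the circle into
$N$ equal arcs. By the large sieve \cite{Mont}, the suprema of
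$|\sum_{i\le N}\alpha_iz^{-i}|^2$ on these arcs have sum at most
$CN\sum|\alpha_i|^2$. Therefore
\[
 \Bigl\|\sum_{i\le N}\alpha_iU_{-im^a}v\Bigr\|^2
 \le CN^{1-\delta}\sum|\alpha_i|^2.
\]
By duality, $\sum_{i\le N}|\psi(U_{im^a}g)|^2\le CN^{1-\delta}$, and
Cauchy--Schwarz gives \eqref{eq:sieve}.
\end{proof}

\section{\textbf{The stationary measure and a linear relation}}
\label{sec:rel}

Assume \eqref{eq:H} throughout Sections~\ref{sec:rel}--\ref{sec:ac}.

Let $\K=\R\times\Q_m$, where $\Q_m=\prod_{p\mid m}\Q_p$. Put
$|z|_m=\inf\{m^{-a}:z\in m^a\Z_m\}$ and
$|x|_\K=\max(|x_\infty|,|x_m|_m)$. The diagonal copy of $\A$ is a lattice
in $\K$ with fundamental domain $\cP=[0,1)\times\Z_m$. Normalize Haar
measure by $\vol\cP=1$. Rational affine maps act diagonally. The group
$G$ preserves volume, and $\gamma_w$ multiplies it by $\ell^{-|w|}$.

A \emph{rectangle} is a product of a bounded interval and an $m$-adic
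ball. A \emph{$k$-cell} is a rectangle
$[im^{-k},(i+1)m^{-k})\times(z+m^k\Z_m)$ with $i\in\Z$. It contains
$\ell^nm^{-2k}+O(1)$ points of $\ell^{-n}\A$. For an integer $R\ge1$ put
$Q_R=[-R,R)\times\Z_m$. For every bounded $Q$ and measurable $E$,
\begin{equation}\label{eq:lattice}
 \sum_{g\in G_k}\one_Q(gx)\le C_Q,\qquad
 \sum_{g\in G_k}\vol(gE\cap Q)\le C_Q\vol E,
\end{equation}
and one may take $C_{Q_R}=2R$.

The Lipschitz constant of $\gamma_w$ on $\K$ is
$\lambda_w=\max(a_w,m^{-q(w)})$. By \eqref{eq:H} we can fix $s\in(0,1]$
with
\begin{equation}\label{eq:s}
 \ell^{-1-s}+\varpi(m/\ell)^s<1.
\end{equation}
Then $\E\lambda_w^s\le2\rho^{|w|}$ for some $\rho<1$. Take independent
uniform residues $j_1,j_2,\dots$ and put
$X_n=g_{j_1}\circ\dots\circ g_{j_n}(0)$. These points converge to a limit
$X\in\R\times\Z_m$, with
\begin{equation}\label{eq:mom}
 \E|X|_\K^s<\infty,\qquad \E|X-X_n|_\K^s\le C\rho^n.
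\end{equation}
By contraction, the law $\nu$ of $X$ is the only probability measure with
$\nu=\ell^{-1}\sum_j(g_j)_*\nu$. Its absolutely continuous part satisfies
the same equation. Hence $\nu$ is either singular or absolutely
continuous.

\begin{lemma}[flatness up to a logarithm]\label{lem:flat}
If $k\ge1$ and $F:\K\to[0,1]$ is constant on $k$-cells, then
$\E F(X)\le Ck\int F\,dx+Cm^{-k}$.
\end{lemma}

\begin{proof}
Take $n=C_1k$, with $C_1$ so large that $\ell^n\ge m^{2k}$ and
$\Pb(|X-X_n|_\K>m^{-k})\le Cm^{-k}$. Off this event, $X$ lies in the cell
of $X_n$ or in one of its two real neighbours. Since
$X_n\in\ell^{-n}\A$, \eqref{eq:atom} shows that $X_n$ lies in any given
cell with probability at most $C(n+1)m^{-2k}$.
\end{proof}

For the rest of this section, suppose that $v$ and $\psi$ are as in
Proposition~\ref{prop:v}.

\begin{lemma}[absolute convergence]\label{lem:abs}
For bounded $Q\subset\K$,
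$\sum_{g\in G_k}|\psi(g)|\,g_*\nu(Q)\le Ce^{-\eta|k|}$.
\end{lemma}

\begin{proof}
The sum equals $\E F(X)$, where $F(x)=\sum_{g\in G_k}|\psi(g)|\one_Q(gx)$
is bounded by \eqref{eq:lattice}. We may assume $k\ne0$. Define $F^+$ in
the same way using the closed $1$-neighbourhood $Q^+$ of $Q$. The
supremum of $F$ on the $|k|$-cell of $x$ is at most $F^+(x)$.

For $g=(k,B)$ we have $gQ_R=(B+m^k[-R,R))\times(B+m^k\Z_m)$. This set
meets $Q^+$ only if $B\in m^{\min(k,0)-a}\Z$ and $|B|\le CRm^{\max(k,0)}$,
where $a$ depends only on $Q$. Such $B$ form a progression of length
$O(Rm^{|k|})$, and each intersection has volume $O(Rm^{-|k|})$. By
\eqref{eq:sieve},
\[
 \int_{Q_R}F^+dx=\sum_{g\in G_k}|\psi(g)|\vol(gQ_R\cap Q^+)
 \le CR^2m^{-\delta|k|/2}.
\]
Lemma~\ref{lem:flat} and \eqref{eq:mom} now give
$\E F(X)\le C(|k|R^2m^{-\delta|k|/2}+m^{-|k|}+R^{-s})$. Take
$R=\lceil m^{\delta|k|/8}\rceil$.
\end{proof}

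\begin{proposition}[a linear relation]\label{prop:rel}
The locally finite complex measure $\sum_{g\in G}\psi(g)\,g_*\nu$ is a
constant multiple of Haar measure.
\end{proposition}

\begin{proof}
Let $f$ be a finite sum of products of a function in $C_c^\infty(\R)$ and
the indicator of an $m$-adic ball, with $\int f\,dx=0$. It suffices to
show that the measure annihilates $f$. Put
\[
 \bar q_n=\lfloor\varpi n\rfloor,\qquad
 \alpha_n=m^{\bar q_n}\ell^{-n},\qquad
 u_n=\ell^{-n}\sum_{B\in\A}f(\alpha_nB)\,U_B\Omega.
\]

By Poisson summation, $u_n=\Phi_n^\natural\Omega$ with
$\Phi_n(\xi)=\sum_\zeta\widehat f(\alpha_n^{-1}\zeta)$. Here $\zeta$ runs
over the characters of $\K$ extending $\xi$. They form a coset of a
lattice in $\widehat\K\cong\K$, with $O(R^2)$ points in the ball of
radius $R\ge1$. Since $\widehat f(0)=0$, we have
$|\widehat f(\zeta)|\le C\min(|\zeta|_\K,|\zeta|_\K^{-3})$. By
\eqref{eq:H}, the dilations expand both coordinates:
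$|\alpha_{n+i}^{-1}\zeta|_\K\ge C^{-1}e^{\eta i}|\alpha_n^{-1}\zeta|_\K$.
Hence $\sum_n|\widehat f(\alpha_n^{-1}\zeta)|\le C\min(1,|\zeta|_\K^{-3})$,
and $\sum_n|\Phi_n|$ is bounded. Thus $\sum_n\|u_n\|^2<\infty$, and in
particular
\begin{equation}\label{eq:liminf}
 \liminf_{n\to\infty}n\|u_n\|^2=0.
\end{equation}

Choose the representatives $b\bmod\ell^n$ so that $y=\alpha_nb$ runs over
$\cP\cap\ell^{-n}\A$. Put $S_n=e_{j_1}+\dots+e_{j_n}$ and
$\Theta_k(y,x)=\sum_{g\in G_k}\psi(g)f(y+gx)$. The map
$\iota_bg\gamma_w$ is a translation exactly when $g$ has level $-q(w)$.
The definition of a section therefore gives
\begin{equation}\label{eq:pair}
 \langle D^{\bar q_n}\partial_b^nu_n,v\rangle
 =\sum_k\E\bigl[\Theta_k(y,X_n);\,S_n=\bar q_n-k\bigr].
\end{equation}
The functions $\Theta_k$ are uniformly bounded and $Cm^{|k|}$-Lipschitz
in $x$. By Lemma~\ref{lem:abs} and \eqref{eq:mom}, uniformly for
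$y\in\overline\cP$,
\[
 \E|\Theta_k(y,X)|\le Ce^{-\eta|k|},\qquad
 \E|\Theta_k(y,X)-\Theta_k(y,X_i)|\le Cm^{|k|}\rho^i.
\]
In particular $F(y)=\sum_k\E\Theta_k(y,X)$ is continuous on
$\overline\cP$.

Let $p_n=\Pb(S_n=\bar q_n)\asymp n^{-1/2}$. In \eqref{eq:pair}, the terms
with $|k|>n^{2/3}$ contribute $o(p_n)$, by the binomial tail bound. So do
those with $\log^2n<|k|\le n^{2/3}$, by the last display. In the
remaining terms, replace $X_n$ by $X_i$ with $i=\lfloor n^{1/4}\rfloor$,
at a total cost $o(p_n)$. For these $k$, the local limit theorem gives
$\Pb(S_n=\bar q_n-k\mid j_1,\dots,j_i)=(1+o(1))p_n$ uniformly. Hence
\eqref{eq:pair} equals $p_n(F(y)+o(1))$, uniformly in $y$. The points $y$
equidistribute in $\cP$, so \eqref{eq:iso} and \eqref{eq:liminf} yield
\[
 \int_\cP|F|^2dy\le\|v\|^2\liminf_{n\to\infty}p_n^{-2}\|u_n\|^2=0.
\]
Thus $F(0)=0$, as required.
\end{proof}

\section{\textbf{The singular case}}\label{sec:sing}

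\begin{proposition}[mutual singularity]\label{prop:sing}
If $\nu$ is singular, then $\nu\perp g_*\nu$ for every
$g\in G\setminus\{\id\}$.
\end{proposition}

\begin{proof}
Let $E$ be a compact set of volume zero, and put
\[
 \Lambda_k=\sum_{g'\in G_k}g'_*\nu(E)\le C\,\Pb(m^kX\in E+\A).
\]
We first show that
\begin{equation}\label{eq:cesaro}
 \frac1K\sum_{|k|\le K}\Lambda_k\longrightarrow0\qquad(K\to\infty).
\end{equation}
The base-$m$ digits of $x_\infty$ and $-x_m$ identify multiplication by
$m$ on $\K/\A\cong\cP$ with the two-sided Bernoulli shift, and cells with
cylinders. Given $\varepsilon>0$, cover $(E+\A)\cap\cP$ by a union $E'$
of $d$-cells of volume less than $\varepsilon$. Under Haar measure the
events $\{m^kx\in E'+\A\}$ are independent along each progression modulo
$2d$. Consider the set of $x\in\cP$ for which more than
$2\varepsilon(2K+1)$ of the events with $|k|\le K$ occur. It is a union
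of $(K+d)$-cells, and has volume $O(e^{-\eta K})$ by Hoeffding's
inequality. Apply Lemma~\ref{lem:flat} to its integer translates in
$Q_K$. The reduction of $X$ lies in this set with probability
$O(K^2e^{-\eta K}+K^{-s})$, which proves \eqref{eq:cesaro}.

Let $g\ne\id$ have level $k_0$. By Lemma~\ref{lem:hold}, some word leads
from $g$ to another level, and a shortest such word does not revisit $g$.
The level walk then avoids $k_0$ for $N$ steps with probability at least
$\eta N^{-1/2}$. Decomposing according to the last visit to $g$ before
time $N$ gives $\sum_{n\le N}\Pb_g(\Xi_n=g)\le C\sqrt N$. With Azuma's
maximal inequality, this yields
\begin{equation}\label{eq:green}
 \sum_{n\le N}\Pb_{g'}(\Xi_n=g)\le C\sqrt N\,e^{-(k-k_0)^2/(2N)}
 \qquad(g'\in G_k).
\end{equation}

Put $E_n=\bigcup_{|w|=n}\gamma_wE$. Stationarity gives
$\nu(E_n)\ge\nu(E)$. On the other hand, by \eqref{eq:count},
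\[
 g_*\nu(E_n)\le\ell^{-n}\sum_{w,w'}(\gamma_{w'}^{-1}g\gamma_w)_*\nu(E)
 =\sum_{g'\in G}\Pb_{g'}(\Xi_n=g)\,g'_*\nu(E).
\]
By \eqref{eq:green}, \eqref{eq:cesaro} and the boundedness of
$\Lambda_k$,
\[
 \frac1N\sum_{n\le N}g_*\nu(E_n)
 \le\frac C{\sqrt N}\sum_ke^{-(k-k_0)^2/(2N)}\Lambda_k\longrightarrow0.
\]
Since $\nu(E)$ can be taken arbitrarily close to $1$, the two measures
are mutually singular.
\end{proof}

\section{\textbf{The absolutely continuous case}}\label{sec:ac}

In this section $\nu$ is absolutely continuous. We use the strong density
theorem \cite{JMZ}: at almost every point of a measurable set, its
relative volume in rectangles containing that point tends to $1$ as their
diameter tends to $0$. The usual proof applies in $\K$, because both
one-variable maximal operators are bounded on $L^2$.

\begin{lemma}[classes are tilings]\label{lem:tile}
The measure $\nu$ is normalized volume on a set
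$\cF\subset\R\times\Z_m$. Up to null sets, $\cF$ is the disjoint union of
the sets $\gamma_w\cF$ with $|w|=n$. For almost every $\beta$, every
coalescence class $Z$ satisfies $\sum_{g\in Z}\one_{g\cF}=1$ almost
everywhere on $\K$.
\end{lemma}

\begin{proof}
The density $\phi$ of $\nu$ satisfies $\phi=\sum_j\phi\circ g_j^{-1}$.
Hence each $g_j$ maps $\{\phi>t\}$ into itself, up to a null set, and the
restriction of $\nu$ to this set is stationary. By uniqueness its mass is
$0$ or $1$. So $\phi$ is constant on $\cF=\{\phi>0\}$, and the first two
assertions follow. By the strong density theorem and Egorov's theorem,
for each $\varepsilon>0$ there is a set $\cF_\varepsilon$ with
$\nu(\cF_\varepsilon)>1-\varepsilon$ such that
\begin{equation}\label{eq:dens}
 \vol(I\setminus\cF)\le\varepsilon\vol I
\end{equation}
for all rectangles $I$ of sufficiently small diameter that meet
$\cF_\varepsilon$.

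Let $w$ be the $n$-word of $\beta$. The $\sim_n$-class of $\id$ is
$\{\gamma_w^{-1}\gamma_{w'}:|w'|=n\}$, and its tiles partition
$\gamma_w^{-1}\cF$. Fix a rectangle $Q$ with $\nu(Q)>0$, and take $X$
independent of $\beta$. Then $\gamma_wX$ has law $\nu$, and $\gamma_wQ$
is a rectangle whose diameter tends to zero in probability. Apply
\eqref{eq:dens} on the event $X\in Q$ to get
\[
 \nu(Q)\,\Pb\bigl(\vol(Q\setminus\gamma_w^{-1}\cF)>\varepsilon\vol Q\bigr)
 \le\varepsilon+o(1).
\]
The increasing sets $\gamma_w^{-1}\cF$ therefore almost surely exhaust
$\K$, up to a null set. This treats the class of $\id$. The class of $g$
at $\beta$ is $g$ times the class of $\id$ at $g^{-1}\beta$.
\end{proof}

For $g=(k,B)$ put $\hgt g=\log(2+|B|_\K+m^{|k|})$. By \eqref{eq:step},
one step of the chain increases this height by at most a constant.

\begin{lemma}[late absorption is rare]\label{lem:late}
Fix $A,C_0>0$. If $\hgt g\le n^{2/3}$, then
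$\Pb_g(n<\tau<\infty)=O(n^{-A})$. If $g\in G_k$ and $\hgt g\le C_0|k|$,
then $h(g)=O(|k|^{-A})$.
\end{lemma}

\begin{proof}
Let $\mathcal D=\{g\ne\id:h(g)>0\}$. If $g\in\mathcal D$, then
$\gamma_{w'}g=\gamma_w$ for two distinct words of equal length. By
Lemma~\ref{lem:tile}, this implies $\vol(\cF\cap g\cF)=0$. Fix $\eta_0>0$
such that $\Pb(\lambda_w\le e^{-3\eta_0n})\to1$ for a uniform word of
length $n$. We claim that
\begin{equation}\label{eq:trap}
 \sup_{\hgt g\le\eta_0n}\Pb_g(\Xi_n\in\mathcal D)\longrightarrow0.
\end{equation}

Write $\Xi_n=\gamma_{w'}g\gamma_w^{-1}$ and take $X$ independent of the
chain. Both $Y=\gamma_wX$ and $Y'=\gamma_{w'}X$ have law $\nu$, and
$\Xi_nY-Y'=a_{w'}(gX-X)$. With probability tending to $1$, uniformly in
$g$, we have $|k_n-k_0|\le n^{2/3}$ and
\[
 m^{|k_n|}\,|\Xi_nY-Y'|_\K
 \le m^{n^{2/3}}e^{2\hgt g-3\eta_0n}(1+|X|_\K)\le e^{-\eta_0n/2}.
\]
Then some rectangle $I$ contains $Y'$ and $\Xi_nY$, and both $I$ and
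$\Xi_n^{-1}I$ have diameter $o(1)$. Suppose also that
$Y,Y'\in\cF_\varepsilon$, with $\varepsilon<1/2$. By \eqref{eq:dens},
each of $\cF$ and $\Xi_n\cF$ fills more than half of $I$, so
$\Xi_n\notin\mathcal D$. The supremum in \eqref{eq:trap} is thus at most
$2\varepsilon+o(1)$, proving the claim.

Let $\hgt g\le n^{2/3}$. Put $n_0=\lceil n^{2/3}/\eta_0\rceil$ and
$n_{i+1}=C_1n_i$. For a large fixed integer $C_1$, we always have
$\hgt\Xi_{n_i}\le\eta_0(n_{i+1}-n_i)$. At least $\eta\log n$ of these
times precede $n$. On $\{n<\tau<\infty\}$ the chain is almost surely in
$\mathcal D$ at each of them. By \eqref{eq:trap} and the Markov property,
this has probability at most $o(1)^{\eta\log n}=O(n^{-A})$.

For the second assertion take $n=\lfloor|k|^{7/4}\rfloor$. The first
assertion applies for large $|k|$, and Azuma's inequality gives
$\Pb_g(\tau\le n)\le2e^{-|k|^{1/4}/2}$.
\end{proof}

\begin{lemma}[a summable modulus]\label{lem:dini}
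If $|x|_\K\le(\ell m)^{-n}$, then
$\vol(\cF\triangle(\cF+x))\le Cn^{-2}$.
\end{lemma}

\begin{proof}
Put $R=\lceil n^{2/s}\rceil+1$, and let $w$ be the $n$-word of $\beta$.
By Lemma~\ref{lem:tile},
\begin{equation}\label{eq:unc}
 \E\vol(Q_R\setminus\gamma_w^{-1}\cF)
 =\sum_{g\in G}\Pb_g(n<\tau<\infty)\vol(g\cF\cap Q_R).
\end{equation}
At level $k$, put $S=\max(|k|,\sqrt n)$ and
$\cF'=\{y\in\cF:|y|_\K\le e^S\}$. By \eqref{eq:lattice} and
\eqref{eq:mom}, the sets $g(\cF\setminus\cF')$ contribute $O(Re^{-sS})$.
If $g\cF'$ meets $Q_R$, then $\hgt g\le CS$. By \eqref{eq:lattice} and
Lemma~\ref{lem:late}, the sets $g\cF'$ contribute $O(RS^{-A})$ for every
$A$. Summing over $k$ with $A$ large shows that \eqref{eq:unc} is
$O(n^{-2})$.

Decompose $\cF$ into the sets $\gamma_w\cF$. Since $|x/a_w|_\K\le1$,
\begin{align*}
 \vol((\cF+x)\setminus\cF)
 &=\E\vol\bigl((\cF+x/a_w)\setminus\gamma_w^{-1}\cF\bigr)\\
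 &\le\vol(\cF\setminus Q_{R-1})+\E\vol(Q_R\setminus\gamma_w^{-1}\cF)
 =O(n^{-2}).\qedhere
\end{align*}
\end{proof}

\begin{proposition}[a finite relation]\label{prop:finite}
There is a nonzero $a\in\C[G]$ with $a\Omega=0$.
\end{proposition}

\begin{proof}
Let $y=(1,0)$ and $y'=(0,1/m)$ in $\K$. For $x\in\K$ put
\[
 a_g(x)=\one_{g\cF}(x)-\one_{g\cF}(x+y)-\one_{g\cF}(x+y')
 +\one_{g\cF}(x+y+y').
\]
Pair the four corners along $y$ or along $y'$. For bounded $Q$,
\eqref{eq:lattice} gives
\[
 \sum_{g\in G_k}\int_Q|a_g(x)|\,dx
 \le C\min_{z\in\{y,y'\}}\vol\bigl(\cF\triangle(\cF+m^{-k}z)\bigr).
\]
By Lemma~\ref{lem:dini} this is $O((1+|k|)^{-2})$, using $z=y$ for $k>0$
and $z=y'$ for $k<0$. The coefficients are integers, so $a(x)$ has finite
support for almost every $x$.

Since $0<\vol\cF<\infty$, the set of $x\in\cF$ with $x+y\notin\cF$ has
positive volume. For such $x$, the other two corners lie outside
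$\R\times\Z_m$, so $a_{\id}(x)=1$. By Lemma~\ref{lem:tile} and Fubini's
theorem, we can choose such an $x$ so that $a(x)\in\C[G]$ and, for almost
every $\beta$, each class covers each corner exactly once. Every class
sum of $a(x)$ is then $1-1-1+1=0$. By \eqref{eq:norm}, $a(x)\Omega=0$.
\end{proof}

\section{\textbf{Mahler systems and the classification}}\label{sec:class}

\begin{proposition}[a finite relation forces point spectrum]\label{prop:pp}
If $a\Omega=0$ for some nonzero $a\in\C[G]$, then $U_1$ has pure point
spectrum on $\cH$.
\end{proposition}

\begin{proof}
Any two of the operators $U_c$, $c\ne0$, have a common nonzero power, so
they have the same continuous subspace. The orthogonal projection $\Pi$
onto it commutes with $G$. It also commutes with the sections, because
$\partial_b^nU_{\ell^n}=U_1\partial_b^n$. We must show that
$\mathcal M=\Pi\,\C[G]\Omega$ is zero.

Let $\mathcal R=\C[z^c:c\in\A]$ act on $\mathcal M$ by $z^c=U_c$. Its
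fraction field is $\mathcal K=\bigcup_i\C(z^{1/m^i})$. A nonzero element
of $\mathcal R$ is a Laurent polynomial in a single $U_c$, so it is
injective on the continuous subspace. Hence $\mathcal M$ embeds in
$V=\mathcal K\otimes_{\mathcal R}\mathcal M$. Write
$a=\sum_{k=k_0}^{k_1}P_kD^k$, with $P_k\in\mathcal R$ and
$P_{k_0}P_{k_1}\ne0$. The relations $D^ia\Omega=0$, $i\in\Z$, show that
$V$ is spanned by the vectors $D^k\Pi\Omega$ with $k_0\le k<k_1$.

Suppose that $d=\dim V>0$. Fix a basis, and write $[u]\in\mathcal K^d$
for the coordinate row of $u\in\mathcal M$. Then $[Du]=[u](z^m)A(z)$ for
some $A\in\mathrm{GL}_d(\mathcal K)$. Define
\[
 \Psi_n(u)=\sum_{b\bmod\ell^n}z^b\,[\partial_b^nu](z^{\ell^n}).
\]
By \eqref{eq:comm}, this map is independent of the representatives and is
$\mathcal R$-linear. The Puiseux expansion at $0$ of the $b$-th summand
has exponents in $b+\ell^n\A$, so different summands cannot cancel. By
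\eqref{eq:iso}, $\Psi_n$ is injective. Thus $\Psi_1(u)=[u]H$ with
$H\in\mathrm{GL}_d(\mathcal K)$. The last two identities in
\eqref{eq:comm} give
\[
 \Psi_1(Du)=\Psi_1(u)(z^m)\,A(z^\ell),\qquad
 \Psi_{n+1}(u)=\Psi_n(u)\,H(z^{\ell^n}).
\]
The first says that $A(z)H(z)=H(z^m)A(z^\ell)$. By Lemma~\ref{lem:SS},
the second telescopes to
\begin{equation}\label{eq:tele}
 \Psi_n(u)=[u]\,W(z)\,H_*^n\,W(z^{\ell^n})^{-1},
\end{equation}
where $W$ has entries in some $\C(z^{1/N})$.

Take $u\ne0$ in $\mathcal M$. After multiplying $u$ by a nonzero
polynomial in $z$, we may assume that the entries of $[u]W$ are finite
combinations of powers of $z$. Let $E\subset\Q$ be their finite set of
exponents. The exponents of \eqref{eq:tele} lie in $E+(\ell^n/N)\Z$,
which is a union of at most $N\#E$ cosets of $\ell^n\Z$. So at most
$N\#E$ of the $\ell^n$ sections of $u$ are nonzero. If $u=\Pi a'\Omega$,
each section has norm at most $\sum_g|a'_g|$. Now \eqref{eq:iso} gives
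$\|u\|^2=O(\ell^{-n})$ for all $n$, a contradiction.
\end{proof}

\begin{theorem}[classification]\label{thm:class}
Let $\ell,m\ge2$ be coprime and let $r$ be any residue system. Then
\[
 \cG_r=\begin{cases}d_r\Z,&m^{\ell-1}<\ell^\ell,\\
 \{0\},&m^{\ell-1}>\ell^\ell.\end{cases}
\]
The equality $m^{\ell-1}=\ell^\ell$ is excluded by coprimality.
\end{theorem}

\begin{proof}
Assume \eqref{eq:H}. If $\ell=2$, then $m=3$. By Lemma~\ref{lem:PT}, it
therefore suffices to exclude $\cG_r=\{0\}$ for $\ell\ge3$. Suppose this
holds, and take $v,\psi$ from Proposition~\ref{prop:v}.

If $\nu$ is singular, Proposition~\ref{prop:sing} gives a bounded set of
positive $\nu$-measure that is null for Haar measure and for all of the
countably many $g_*\nu$, $g\ne\id$. Evaluating the measure of
Proposition~\ref{prop:rel} on it gives $\psi(\id)=0$, which is false. If
$\nu$ is absolutely continuous, then $U_1$ has pure point spectrum, by
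Propositions~\ref{prop:finite} and~\ref{prop:pp}. But $v\ne0$ has a
spectral measure without atoms. Both cases are impossible.

Now let $m^{\ell-1}>\ell^\ell$, and let $w_1,w_2,\dots$ be the residues
along the orbit of $\beta$. By the strong law of large numbers, the real
series $Y(\beta)=\sum_{i\ge1}|r_{w_i}|\ell^{i-1}m^{-q_i(\beta)}$ is almost
surely finite. It bounds $|\gamma_w^{-1}(0)|$ for every word $w$ of
$\beta$. Absorption from $U_c$ means $\gamma_{w'}U_c=\gamma_w$, and so
$c=\gamma_{w'}^{-1}(0)-\gamma_w^{-1}(0)$. Hence
$h(U_c)\le2\Pb(Y\ge|c|/2)\to0$ as $|c|\to\infty$. By Lemma~\ref{lem:PT},
$\cG_r=\{0\}$.
\end{proof}

\section{\textbf{Quantitative coalescence}}\label{sec:rate}

Assume \eqref{eq:H}, and start the chain at $U_c$ with
$c\in d_r\Z\setminus\{0\}$. Recall that $M(c)$ is the expected number of
departures of $k_t$ from zero. It is positive by Lemma~\ref{lem:hold}.
Let $w,w'$ be the $t$-words of $\beta,\beta+c$, and put $x_t=\gamma_w(0)$
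and $y_t=\gamma_{w'}(c)$. Then
\begin{equation}\label{eq:Bt}
 x_t,y_t\in\ell^{-t}\Z,\qquad B_t=y_t-m^{k_t}x_t\in m^{\min(k_t,0)}\Z.
\end{equation}
Both orbits use conditionally uniform residues. So, by \eqref{eq:s}, the
process $V_t=1+|x_t|^s+|y_t|^s$ satisfies
\begin{equation}\label{eq:lyap}
 \E[V_{t+1}\mid\text{past}]\le\rho_0V_t+C,\qquad\rho_0<1.
\end{equation}

\begin{lemma}[occupation of low levels]\label{lem:occ}
Let $\mathcal T_K=\#\{t<\tau:|k_t|\le K\}$. Uniformly in $c$ and $K\ge1$,
\[
 M(c)\le C\sqrt{L_c},\qquad
 \E\mathcal T_K\le C\bigl(L_c+K\sqrt{L_c}\bigr).
\]
\end{lemma}

\begin{proof}
The mean number of departures from zero in the first $n$ steps is
$M_n=\E|k_n|$. For $k>0$, the mean number of departures from level $k$ is
$2\E(k_n-k)^+\le M_n$, and similarly for $k<0$. Also
$\Pb(k_n=k)\le M_n$. Conditioning at the start of each sojourn,
Lemma~\ref{lem:hold} gives
\begin{equation}\label{eq:occ}
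 \E\#\{t<n:k_t=k\}\le2\theta_kM_n\qquad(k\ne0).
\end{equation}

Fix $\rho_1\in(\rho_0,1)$. Choose $V_*$ so that the right side of
\eqref{eq:lyap} is at most $\rho_1V_t$ when $V_t>V_*$, and call $t$
\emph{good} if $V_t\le V_*$. The first good time $\zeta$ satisfies
$\Pb(\zeta>i)\le V_0\rho_1^i$, so $\E\zeta\le CL_c$. Likewise, the gap
after any good time exceeds $i$ with conditional probability at most
$C\rho_1^i$.

Fix $K_0$. By \eqref{eq:Bt}, the states occupied at good times with
$|k_t|\le K_0$ lie in a finite set independent of $c$. Each such state is
reachable from some $U_{c'}$ with $d_r\mid c'$, so it is absorbed almost
surely, by Theorem~\ref{thm:class}. Apart from $\id$, these states are
therefore transient. The mean number of such good times before $\tau$ is
bounded by a constant $C(K_0)$.

Assign each time in $[\zeta,n\wedge\tau)$ at level zero to the last good
time not after it. A good time at level $k$ receives nothing unless its
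gap exceeds $|k|$, so it receives at most $Ce^{-\eta|k|}$ times in
conditional mean. By \eqref{eq:occ},
\[
 N_n:=\E\#\{\zeta\le t<n\wedge\tau:k_t=0\}
 \le C\cdot C(K_0)+CM_n\sum_{|k|>K_0}\theta_ke^{-\eta|k|}.
\]
Choose $K_0$ so that $N_n\le C+M_n/2$. Then
\[
 M_n\le\E|k_{\zeta\wedge n}|+N_n\le(\E\zeta)^{1/2}+C+M_n/2,
\]
which proves the first bound. The mean time at level zero before $\tau$
is at most $\E\zeta+\sup_nN_n\le CL_c$. The second bound now follows from
\eqref{eq:occ} and $\sum_{1\le|k|\le K}\theta_k\le CK$.
\end{proof}

Let $J_t$ count the level changes in the first $t$ steps, and put
$\kappa=2(\ell-1)/\ell^2$. Call a state $g$
\emph{$(u,\varepsilon)$-regular} if
$\Pb_g(|J_u-\kappa u|>\varepsilon u)\le e^{-\varepsilon^2u}$. At a fixed
level $k$, this depends only on $B\bmod\ell^u$. If this class is chosen
uniformly, the $u$-words of $\beta$ and $m^k\beta+B$ are independent, so
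$J_u$ has law $\mathrm{Bin}(u,\kappa)$. By the inequalities of Hoeffding
and Markov,
\begin{equation}\label{eq:irr}
 \#\{B\bmod\ell^u:(k,B)\text{ is irregular}\}
 \le2e^{-\varepsilon^2u}\ell^u.
\end{equation}

\begin{lemma}[the rate of level changes]\label{lem:clock}
For fixed $c$ and $\varepsilon>0$,
\[
 \Pb\bigl(|J_n-\kappa(n\wedge\tau)|>3\varepsilon n\bigr)=O(n^{-3/4}).
\]
\end{lemma}

\begin{proof}
Let $n$ be large, $u=\lfloor\log^2n\rfloor$ and $R=n^{2/s}$. By
\eqref{eq:lyap} and Azuma's inequality, outside an event of probability
$O(1/n)$ we have $|x_t|,|y_t|\le R$ for all $t\le n$, and
$|k_t|\le t^{2/3}$ for $n^{1/4}\le t\le n$. We work on this event.

Fix $t\le n$ and $n^{1/4}\le k\le t^{2/3}$, so that
$\ell^u\le m^k\le\ell^t$. If $\Xi_t=(k,B)$, then \eqref{eq:Bt} gives
$B\in\Z$, $|B|\le2Rm^k$ and $\ell^ty_t\equiv\ell^tB\pmod{m^k}$. For a
given $B$ this leaves at most $3R\ell^tm^{-k}$ values of $y_t$. By
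\eqref{eq:atom}, each $B$ thus has probability $O(nRm^{-k})$. By
\eqref{eq:irr}, the irregular values of $B$ have total probability
$O(nR^2e^{-\varepsilon^2u})$. For negative $k$, argue in the same way
with the integer $m^{|k|}B$, which is congruent to $-x_t$ modulo
$m^{|k|}$.

Sum over $t$ and $k$, and use the definition of regularity. Outside an
event of probability $O(1/n)$, we get
$|J_{t+u}-J_t-\kappa u|\le\varepsilon u$ whenever $t\le n$ and
$|k_t|\ge n^{1/4}$. By Lemma~\ref{lem:occ}, the remaining times $t<\tau$
number at most $\varepsilon n$, except with probability $O(n^{-3/4})$.
The conclusion follows from
\[
 \sum_{t<n\wedge\tau}(J_{t+u}-J_t)=uJ_n+O(u^2).\qedhere
\]
\end{proof}

\begin{theorem}[merging rates]\label{thm:rate}
Assume \eqref{eq:H}, and let $r$ be any residue system. There are
$C,\delta>0$, depending only on $(\ell,m,r)$, with the following
properties.
\begin{enumerate}
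\item[(a)] For all $c\in d_r\Z$ and $n\ge1$,
$f_n(c)\le C\min\{1,\sqrt{L_c/n}\}$.
\item[(b)] For every $c\in d_r\Z\setminus\{0\}$,
\[
 \lim_{n\to\infty}\sqrt n\,f_n(c)
 =\frac{\ell\,M(c)}{\sqrt{\pi(\ell-1)}}\in(0,\infty).
\]
\item[(c)] For every $N\ge2$, all but at most $CN^{1-\delta}$ of the
shifts $c\in d_r\Z$ with $|c|\le N$ satisfy
$f_n(c)\ge\delta\min\{1,\sqrt{L_c/n}\}$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume $c\ne0$ and $n\ge L_c$. Doob's inequality gives
$\Pb(\sup_t|k_t|>K)\le M(c)/K$. Off this event, $\tau=\mathcal T_K$.
Hence $f_n(c)\le M(c)/K+\E\mathcal T_K/n$. Take $K=\sqrt n$ and apply
Lemma~\ref{lem:occ}.

(b) Up to absorption, the embedded walk makes $\mathcal N$ complete
excursions from zero, where $\E\mathcal N=M(c)$. Let $J^{(i)}$ be the
total length of the first $i$ of them, and put $J=J_\tau$. Given the past
at its departure, the length of an excursion has the first-return
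generating function $1-\sqrt{1-z^2}$. Telescoping gives, as $z\uparrow1$,
\[
 1-\E z^J=\sqrt{1-z^2}\,\sum_{i\ge1}
 \E\bigl[z^{J^{(i-1)}};\,\mathcal N\ge i\bigr]\sim M(c)\sqrt{2(1-z)}.
\]
The left side equals $(1-z)\sum_j\Pb(J>j)z^j$. Karamata's theorem for
monotone coefficients \cite[XIII.5]{Feller} yields
$\Pb(J>j)\sim M(c)\sqrt{2/(\pi j)}$. By Lemma~\ref{lem:clock},
\[
 \Pb\bigl(J>(\kappa+3\varepsilon)n\bigr)-O(n^{-3/4})\le f_n(c)
 \le\Pb\bigl(J\ge(\kappa-3\varepsilon)n\bigr)+O(n^{-3/4}).
\]
Let $n\to\infty$ and then $\varepsilon\to0$. The limit is
$M(c)\sqrt{2/(\pi\kappa)}$, which is the stated value.

(c) We may assume that $N$ is large. Put $u=\lfloor\log_\ell N\rfloor$.
By \eqref{eq:irr}, the state $U_c$ is $(u,\kappa/2)$-regular for all but
$O(N^{1-\delta})$ integers $|c|\le N$. For these $c$ we have
$\E k_u^2=\E J_u\ge\kappa u/4$, while Azuma's inequality gives
$\E k_u^4\le Cu^2$. By the Paley--Zygmund inequality,
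$\Pb(|k_u|\ge\eta\sqrt u)\ge\eta$. From such a level, the embedded walk
avoids zero for $n$ steps with probability $\gg\min\{1,\sqrt{u/n}\}$, and
then $\tau>n$. Finally, $u\gg L_c$.
\end{proof}

\begin{remark}
The constant in part~(a) is effectively computable. Only $C(K_0)$ needs
comment. The finitely many states defining it satisfy the invariant
congruence of \cite[Proposition~13.37]{PT}. Every state satisfying that
congruence reaches level zero at a multiple of $d_r$. By
Theorem~\ref{thm:class}, a search for their absorbing words therefore
terminates, and the lengths of these words bound $C(K_0)$.
\end{remark}

\section{\textbf{Open problems}}

\begin{problem}[The exceptional shifts]\label{prob}
Does the lower bound of Theorem~\ref{thm:rate}(c) hold for every nonzero
$c\in d_r\Z$? Our counting argument does not exclude sparse shifts for
which the chain spends most of its first $L_c$ steps at level zero.
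\end{problem}

\begin{problem}[Length of absorbing words]
The proof of Theorem~\ref{thm:class} is indirect. Find an explicit bound,
in terms of $\ell$, $m$ and $\max_j|r_j|$, for the shortest word that
merges the shift $d_r$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{dSG} E. de Shalit and J. Guti\'errez, \emph{On the structure of
certain $\Gamma$-difference modules}, arXiv:2012.12353.

\bibitem{Duran} S. Duran, work on the coalescence of consecutive
integers (2026), as cited in \cite[Sections~1 and~11]{PT}.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory
and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GGM} F. Gon\c calves, R. Greenfeld and J. Madrid,
\emph{Generalized Collatz maps with almost bounded orbits}, Indiana
Univ. Math. J. \textbf{74} (2025).

\bibitem{GH} K. Gr\"ochenig and A. Haas, \emph{Self-similar lattice
tilings}, J. Fourier Anal. Appl. \textbf{1} (1994), 131--170.

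\bibitem{Host} B. Host, \emph{Nombres normaux, entropie, translations},
Israel J. Math. \textbf{91} (1995), 419--428.

\bibitem{JMZ} B. Jessen, J. Marcinkiewicz and A. Zygmund, \emph{Note on
the differentiability of multiple integrals}, Fund. Math. \textbf{25}
(1935), 217--234.

\bibitem{LW} J. C. Lagarias and Y. Wang, \emph{Integral self-affine
tiles in $\R^n$. II. Lattice tilings}, J. Fourier Anal. Appl. \textbf{3}
(1997), 83--102.

\bibitem{Leen} Leen, work on synchronization rates for the Collatz map
(2026), Theorems~A, 2.11 and~7.3, as cited in
\cite[Sections~1 and~12--14]{PT}.

\bibitem{Mont} H. L. Montgomery, \emph{The analytic principle of the
large sieve}, Bull. Amer. Math. Soc. \textbf{84} (1978), 547--567.

\bibitem{Nek} V. Nekrashevych, \emph{Self-Similar Groups}, Amer. Math.
Soc., 2005.

\bibitem{PT} A. Petojevi\'c and S. Tamura, \emph{Coalescence of orbits,
natural density of invariant sets and primes for Collatz-type maps},
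arXiv:2611.39424 (2026).

\bibitem{SS} R. Sch\"afke and M. F. Singer, \emph{Consistent systems of
linear differential and difference equations}, J. Eur. Math. Soc.
\textbf{21} (2019), 2751--2792; numbering as in arXiv:1605.02616.

\bibitem{ST} W. Steiner and J. M. Thuswaldner, \emph{Rational
self-affine tiles}, Trans. Amer. Math. Soc. \textbf{367} (2015),
7863--7894.

\bibitem{Tao} T. Tao, \emph{Almost all orbits of the Collatz map attain
almost bounded values}, Forum Math. Pi \textbf{10} (2022), e12.

\bibitem{Terras} R. Terras, \emph{A stopping time problem on the
positive integers}, Acta Arith. \textbf{30} (1976), 241--252.

\end{thebibliography}

\end{document}
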